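\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
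\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\mlt}{mlt}

\title{Sample size thresholds for all Gaussian group models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Gaussian group model, we determine the exact number of samples needed to estimate the covariance by any method.
Below this number every estimator has infinite worst-case risk. From this number on, a penalized likelihood estimator has finite worst-case risk.
For self-adjoint groups that are complex or split, the threshold is given by a rank formula.
It can be half the maximum likelihood threshold, and for tensor normal models it shows that estimation is possible in formats where the likelihood is always unbounded.
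We also prove that, for every self-adjoint group, the stabilizer of the data almost surely decides whether a maximum likelihood estimate exists and whether it is unique.
For complex groups we then compute the uniqueness threshold to within one sample, unless it is at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structured Gaussian model can often be fitted from far fewer observations than there are variables.
This is usually quantified by the sample size from which a maximum likelihood estimate (MLE) almost surely exists and is unique.
For models defined by a matrix group, Am\'endola, Kohn, Reichenbach and Seigal~\cite{AKRS} translated this threshold into a stability problem in invariant theory.
Exact answers have since been found one family at a time: for matrix normal models~\cite{DKH,DM}, for tensor normal models by Derksen, Makam and Walter~\cite{DMW}, and for models attached to star quivers~\cite{FM}.
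The answer in~\cite{DMW} is obtained with castling transforms and depends on the greatest common divisors of the dimensions.

These results leave two basic questions.
The first is what happens for an arbitrary group.
The second is whether the threshold reflects a limitation of the data or only a limitation of maximum likelihood.
For tensor normal models, the error bounds of Franks, Oliveira, Ramachandran and Walter~\cite{FORW} and of He and Cheng~\cite{HC} show that the two agree up to a factor depending on the number of modes. They do not locate the point at which estimation becomes possible.

In this paper we address both questions.
We show that maximum likelihood is governed by the stabilizer of the data in the whole group, while the possibility of estimation is governed by its stabilizer in a triangular subgroup.
The second stabilizer is much easier to understand, and it leads to an exact formula in which castling plays no role.

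\subsection{Gaussian group models}
Let $\F=\R$ or $\C$, and let $G\subseteq\GL_n(\F)$ be a Zariski-closed subgroup containing the nonzero scalars.
Its \emph{Gaussian group model} consists of the centered Gaussians with concentration matrix in
\[
\M_G=\{g^\dagger g : g\in G\}.
\]
We identify $\C^n$ with $\R^{2n}$. Complex groups then become special real groups, so we write all formulas for $\F=\R$.
We arrange $m\geq1$ samples as the columns of a matrix $Y\in W\coloneqq\R^{n\times m}$.
If the concentration matrix is $g^Tg$, then $Y=g^{-1}Z$ with $Z$ standard Gaussian in $W$.
The log-likelihood is $l_Y(g^Tg)=m\log\lvert\det g\rvert-\frac12\lVert gY\rVert^2$.
As in~\cite{DMW}, $\mlt_e(G)$ and $\mlt_u(G)$ are the sample sizes from which on an MLE almost surely exists, respectively exists uniquely.

We measure errors in the Fisher--Rao distance, normalized as
\[
\dist(\Psi,\Psi')=\lVert\log(\Psi^{-1/2}\Psi'\Psi^{-1/2})\rVert_F .
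\]
An \emph{estimator} is a measurable, possibly randomized, map $\hat\Psi$ from $W$ to the positive definite matrices.
The \emph{estimation threshold} $\est(G)$ is the least $m$ for which some estimator satisfies
\[
\sup_{\Psi\in\M_G}\E_\Psi\dist(\hat\Psi(Y),\Psi)<\infty .
\]

Every $G$ has an Iwasawa decomposition $G=KS$, with $K$ compact and $S$ a connected triangularizable group (Section~\ref{sec:prelim}).
For $G=\GL_n(\R)$, the group $S$ consists of the lower triangular matrices with positive diagonal.
We write $\fg,\fk,\fs$ for the Lie algebras.
A subspace $\fq\subseteq\fg$ is \emph{generically free} on $W$ if
\[
\fq_Y\coloneqq\{A\in\fq: AY=0\}
\]
is zero for some $Y\in W$, and hence for all $Y$ outside a proper algebraic subset.
This can be tested by computing the rank of one random matrix.

We call $G$ \emph{self-adjoint} if $G^T=G$. In this case $\fp$ denotes the space of symmetric elements of~$\fg$.
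A real self-adjoint group is \emph{split} if $\fp$ contains a Cartan subalgebra of~$\fg$.
The \emph{tensor normal model} $\M(d_1,\dots,d_k)$ belongs to the group of Kronecker products $g_1\otimes\dots\otimes g_k$ with $g_i\in\GL_{d_i}(\F)$. This group is self-adjoint, and it is split when $\F=\R$.

\subsection{Main results on sample size thresholds}
For $s\in S$, define the \emph{penalized log-likelihood}
\[
\tilde l_Y(s)=l_Y(s^Ts)-\log\det\Ad_{\fs}(s).
\]
Our first result applies to every group, reductive or not.

\begin{theorem}\label{thm:dichotomy}
Consider $m$ samples from the model $\M_G$.
\begin{enumerate}
\item If $\fs$ is generically free on $W$, then $\tilde l_Y$ almost surely attains its maximum.
For any measurable choice of a maximizer $\hat s$, the estimator $\hat\Psi=\hat s^T\hat s$ satisfies
\[
\sup_{\Psi\in\M_G}\E_\Psi\dist(\hat\Psi,\Psi)^r<\infty\qquad\text{for all }r>0.
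\]
If $G$ is self-adjoint, then almost surely $\hat s$ is the only critical point of $\tilde l_Y$.
\item Otherwise, every estimator satisfies
\[
\inf_{\Psi\in\M_G}\Pr\nolimits_\Psi\bigl[\dist(\hat\Psi,\Psi)\leq R\bigr]=0\qquad\text{for all }R>0.
\]
\end{enumerate}
\end{theorem}

The use of triangular groups in covariance estimation goes back to James and Stein~\cite{JS}, and for $G=\GL_n(\R)$ our estimator is their minimax estimator.
Gerard and Hoff~\cite{GH} used triangular equivariance to obtain minimax estimators in tensor normal models.
The proof of part~(2) follows the Hunt--Stein method~\cite{Kiefer,BM}.
The contribution here is the exact threshold, and the fact that one explicit estimator reaches it in every model.

For self-adjoint $G$ we can evaluate the threshold. Put
\[
\varrho(G)\coloneqq\max_{0\neq X\in\fp}\ \frac{\rk(\ad X)}{2\rk(X)},
\]
where $\ad X$ acts on $\fg$ and $X$ acts on $\R^n$.
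This number depends only on the roots and weights. For a complex group, real and complex ranks give the same ratio.

\begin{theorem}\label{thm:formula}
Let $G$ be self-adjoint.
Then $\est(G)$ is the least $m$ for which $\fp$ is generically free on $W$, and it is at most $\lfloor\varrho(G)\rfloor+1$.
If $G$ is complex or split, then
\[
\est(G)=\lfloor\varrho(G)\rfloor+1 .
\]
\end{theorem}

The observed information at the true parameter, computed along geodesics, is the quadratic form $X\mapsto2\lVert XZ\rVert^2$ on $\fp$.
So estimation is possible exactly when this form is almost surely nonsingular.

\begin{corollary}\label{cor:tensor}
Let $\F=\R$ or $\C$, and let $2\leq d_1\leq\dots\leq d_k$.
The estimation threshold of $\M(d_1,\dots,d_k)$ is
\[
\left\lceil\frac{d_k}{d_1\cdots d_{k-1}}\right\rceil ,
\]
except when $k=2$ and $d_1=d_2$, where it is $2$.
\end{corollary}

For instance, one sample suffices in the format $2\times3\times5$, and three samples suffice in the format $4\times11$.
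In both cases the likelihood is unbounded for all data, by~\cite[Theorem~1.1]{DMW}.

We now turn to maximum likelihood. Let $G_Y$ be the stabilizer of $Y$ in $G$.

\begin{theorem}\label{thm:mle}
Let $G$ be self-adjoint. For almost every $Y\in W$:
\begin{enumerate}
\item an MLE exists if and only if $G_Y$ is reductive;
\item a unique MLE exists if and only if $G_Y$ is compact.
\end{enumerate}
\end{theorem}

A $G$-equivariant estimator can only be defined at points with compact stabilizer.
Thus the MLE is almost surely well defined as soon as any $G$-equivariant estimator is.
The theorem also gives $\est(G)\leq\mlt_u(G)$. The ratio can be two in arbitrarily high dimension (Example~\ref{ex:symplectic}).

Let $G$ now be complex and self-adjoint, and let $H$ be a simple factor of its identity component.
Let $b(H)$ be the least $m$ for which the Lie algebra of $H$ is generically free on $\C^{n\times m}$.
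Let $b(G)$ be the largest of these numbers, with $b(G)=1$ if there are no simple factors.

We call $H$ \emph{standard} if it can be identified, up to isogeny, with $\SL_d$ ($d\geq3$), $\Sp_d$ ($d\geq2$) or $\SO_d$ ($d\geq7$) in such a way that $\C^n$ is a sum of $p$ copies of the defining representation~$\C^d$, of $q\leq p$ copies of its dual, and of trivial representations.
For $\Sp_d$ and $\SO_d$ we take $q=0$.
For standard factors we have (Lemma~\ref{lem:b})
\begin{equation}\label{eq:b}
b(H)=\begin{cases}
\lceil (d-1)/p\rceil & \text{for $\SO_d$, and for $\SL_d$ with $p=q$},\\
\lceil d/p\rceil & \text{otherwise},
\end{cases}
\end{equation}
and all other factors have $b(H)\leq6$.

\begin{theorem}\label{thm:mlt}
Let $G$ be complex and self-adjoint. Then
\[
b(G)\leq\mlt_u(G)\leq\max\{b(G)+1,\,3\}.
\]
Moreover, $\mlt_u(G)=b(G)$ if $b(G)\geq3$ and every standard factor $\SL_d$ with $p<d$ satisfies $d/p+p/d\leq b(G)$.
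\end{theorem}

This extends the bounds on $\mlt_u$ in~\cite[Corollary~1.3]{DMW} from tensor actions to all complex self-adjoint groups, at the price of the constant $3$.
Both terms in the upper bound are needed. For $\M(4,11)$ we have $b=3$ and $\mlt_u=4$, and for $\M(d,d)$ with $d\geq2$ we have $b=1$ and $\mlt_u=3$.

\begin{remark}
For some groups Theorem~\ref{thm:mlt} leaves the last sample undecided, and one has to use the rank test supplied by Theorem~\ref{thm:mle}.
We do not determine when the likelihood is merely bounded.
Also, Theorem~\ref{thm:dichotomy} concerns thresholds and, unlike~\cite{FORW,HC}, gives no rates.
\end{remark}

\subsection{Main results in invariant theory}
Theorems~\ref{thm:formula} and~\ref{thm:mle} rest on the following two statements.

\begin{theorem}\label{thm:free}
Let $G$ be self-adjoint. Consider the conditions:
\begin{enumerate}[label=(\alph*)]
\item $\fs$ is generically free on $W$;
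\item $\fp$ is generically free on $W$;
\item $2m\rk(X)>\rk(\ad X)$ for every nonzero $X\in\fp$.
\end{enumerate}
Then (a) and (b) are equivalent, and they follow from (c).
If $G$ is complex or split, all three are equivalent.
\end{theorem}

For complex groups, the link between stabilizers in a Borel subgroup and in a maximal compact subgroup is known from the work of Knop~\cite{Knop} and Panyushev~\cite{Pan}. We give a direct proof that covers real groups.
Reading off principal isotropy groups from weights is in the tradition of Hsiang and Hsiang~\cite{HH}.
A ratio like $\varrho$, with trace norms in place of ranks, controls temperedness in the work of Benoist and Kobayashi~\cite{BK}.

\begin{theorem}\label{thm:closed}
Let $L\subseteq\SL(W)$ be a reductive real algebraic group.
For almost every $Y\in W$, the orbit $LY$ is closed if and only if $L_Y$ is reductive.
\end{theorem}

For semisimple groups this is Popov's criterion~\cite{Popov}, and for quivers it is closely related to Schofield's characterization of Schur roots~\cite{Sch}.
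Some hypothesis on $L$ is needed, as the action of the scalars shows. The groups arising from Gaussian group models need not be semisimple, and we have not found the statement in this generality in the literature.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects the results we quote.
Sections~\ref{sec:free} and~\ref{sec:closed} prove Theorems~\ref{thm:free} and~\ref{thm:closed}.
Section~\ref{sec:simple} reduces generic freeness of a complex group to its simple factors.
The statistical results follow: Section~\ref{sec:mle} treats maximum likelihood, Section~\ref{sec:est} treats arbitrary estimators, and Section~\ref{sec:tensor} treats tensor normal models.

\section{Gaussian group models and invariant theory}\label{sec:prelim}

\subsection{Iwasawa decompositions}
We use the standard structure theory of real reductive groups~\cite{Knapp}.
If $G$ is self-adjoint, then $K$ is its group of orthogonal elements, $\fg=\fk\oplus\fp$, and $\M_G=\exp\fp$.
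Fix a maximal abelian subspace $\fa\subseteq\fp$ and a system of positive restricted roots, with closed chamber $\fa_+$.
Put
\[
\fn=\bigoplus_{\alpha>0}\fg_{-\alpha},\qquad \fs=\fa\oplus\fn,\qquad S=\exp(\fa)\exp(\fn).
\]
Then $G=KS$, and $A\mapsto A+A^T$ is a bijection from $\fs$ to $\fp$.
Any two commuting elements of $\fp$ can be conjugated into $\fa$ by a single element of $K$, with the first one landing in $\fa_+$.

A general $G$ is the semidirect product of its unipotent radical and a conjugate of a self-adjoint group.
We take $K$ from the latter, and let $S$ be the product of its triangular subgroup and the unipotent radical.
In all cases $G=KS$, and $S$ is closed, connected, solvable and semialgebraic. It contains the positive scalars and has no nontrivial compact subgroup.

We also recall that an algebraic matrix group is reductive if and only if the form $\tr(AB)$ is nondegenerate on its Lie algebra.

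\subsection{The moment map}
Let $G$ be self-adjoint. For $Y\in W$, let $\mu(Y)$ be the orthogonal projection of $YY^T$ onto $\fp$.
Then $\tr(\mu(Y)A)=\langle Y,AY\rangle$ for all $A\in\fg$, and $\mu$ is $K$-equivariant.
The following computation is standard.

\begin{lemma}\label{lem:moment}
For $A\in\fg$ we have $\lVert AY\rVert^2-\lVert A^TY\rVert^2=-\tr(A^T[\mu(Y),A])$.
If $\mu(Y)\in\fa_+$ and $A\in\fs$ has root components $A_\alpha\in\fg_{-\alpha}$, then
\begin{equation}\label{eq:moment}
\lVert AY\rVert^2-\lVert A^TY\rVert^2=\sum_{\alpha>0}\alpha(\mu(Y))\lVert A_\alpha\rVert^2\geq0 .
\end{equation}
\end{lemma}
\begin{proof}
The left side equals $\langle Y,[A^T,A]Y\rangle=\tr(\mu(Y)[A^T,A])$, which gives the first formula.
The second follows because the root spaces are orthogonal to each other and to $\fa$.
\end{proof}

\subsection{Criteria for generic stability}
Let $H$ be a complex simple group.
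The \emph{index} $\iota_H(V)$ of a representation is defined by $\tr_V(X^2)=\iota_H(V)\tr((\ad X)^2)$. It is additive in $V$.
We quote four results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:birkes} If an orbit $LY$ of a reductive real algebraic group is not closed, then there is a one-parameter subgroup $\lambda$, defined over $\R$, for which $\lim_{t\to\infty}\lambda(t)Y$ exists and lies outside $LY$~\cite{Birkes}. The stabilizer of a point with closed orbit is reductive, by Matsushima's criterion.
\item\label{F:popov} If a complex semisimple group has finite generic stabilizer on $W\neq0$, then its generic orbits are closed~\cite{Popov}. In particular, it has a nonconstant homogeneous invariant.
\item\label{F:ave} If all simple factors of a complex semisimple group have index greater than $1$ on $W$, then the generic stabilizer is finite~\cite{AVE}.
\item\label{F:dmw} Let $m\geq2$. The group $\SL_d\times\SL_p$ has finite generic stabilizer on $(\C^d\otimes\C^p)^m$ if $d^2+p^2<mdp$, or if $p=1$ and $d\leq m$~\cite[Theorem~1.4]{DMW}.
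\end{enumerate}

We also need a small part of the table of indices in~\cite{AVE,PV}.
The defining representations of $\SL_d$, $\Sp_d$ and $\SO_d$ have indices $\frac1{2d}$, $\frac1{d+2}$ and $\frac1{d-2}$.
Up to automorphisms of the Lie algebra, the other nontrivial irreducible representations of index at most $\frac13$ are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccccc}
H&\SL_4&\SL_5&\SL_6&\Sp_4&\Spin_7&\Spin_9&\Spin_{10}&G_2&F_4&E_6&E_7\\\hline
\dim&6&10&15&5&8&16&16&7&26&27&56\\
\iota&\frac14&\frac3{10}&\frac13&\frac13&\frac15&\frac27&\frac14&\frac14&\frac13&\frac14&\frac13
\end{array}
\]
In each column, adding the least index of a nontrivial representation of $H$ gives more than $\frac13$. This has the following consequence.

\begin{lemma}\label{lem:table}
Let $V_H$ be the sum of the nontrivial irreducible $H$-summands of $\C^n$.
If $H$ is not standard, then $\iota_H(\C^n)\geq\frac15$.
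If in addition $\iota_H(\C^n)\leq\frac13$, then either $V_H$ is irreducible, or $H$ is of type $\Spin_8$ and $V_H$ is a sum of two inequivalent $8$-dimensional representations.
\end{lemma}

\section{Generic stabilizers in the triangular subgroup}\label{sec:free}
In this section $G$ is self-adjoint, and we prove Theorem~\ref{thm:free}.
Write $W^X$ for the kernel of $X$ on $W$.
As $X$ ranges over $\fa$, only finitely many subspaces $W^X$ and centralizers $K^X$ occur. The set of $Y$ with $\fp_Y\neq0$ is
\begin{equation}\label{eq:union}
\bigcup_{0\neq X\in\fa}K\cdot W^X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:free}, (c) implies (b)]
The set $K\cdot W^X$ is the image of a vector bundle over $K/K^X$ with fiber $W^X$.
Its dimension is therefore at most $\frac12\rk(\ad X)+\dim W-m\rk X$, which is less than $\dim W$.
So the union~\eqref{eq:union} has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}, (b) implies (a)]
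Choose $Y$ with $\fp_Y=0$. After acting by $K$, we may assume $\mu(Y)\in\fa_+$.
If $A\in\fs_Y$, then $A^TY=0$ by~\eqref{eq:moment}.
Hence $A+A^T\in\fp_Y=0$, and so $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}, (a) implies (b)]
Suppose (b) fails, so that the union~\eqref{eq:union} is all of $W$.
By Sard's theorem there are a nonzero $X\in\fp$ and a point $Y\in W^X$ with
\begin{equation}\label{eq:submersion}
\fk Y+W^X=W .
\end{equation}
For all $A\in\fg$ we have $\tr([X,\mu(Y)]A)=\langle Y,[A,X]Y\rangle=0$, so $X$ commutes with $\mu(Y)$.
After acting by $K$, we may assume $X\in\fa$ and $\mu(Y)\in\fa_+$.

Let $\fn'\subseteq\fn$ be the sum of the root spaces whose roots do not vanish on $X$, and let $\fk'=\{A-A^T:A\in\fn'\}$.
Then $\fk$ is the sum of $\fk'$ and the centralizer of $X$ in $\fk$.
The centralizer maps $Y$ into $W^X$, while $\fk'$ and $\fn'$ map $Y$ into the complementary subspace $XW$.
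So~\eqref{eq:submersion} says that $\fk'Y=XW$.

The bijection $A\mapsto A-A^T$ from $\fn'$ to $\fk'$ maps $\fn'_Y$ into $\fk'_Y$, by~\eqref{eq:moment}.
Hence $\dim\fn'Y\geq\dim\fk'Y$, and so $\fn'Y=XW$.
It follows that the map $S\times W^X\to W$ is a submersion at $(1,Y)$, and its image contains an open set.
Each point of the image is annihilated by an $S$-conjugate of $X\in\fs$. Thus (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}, (b) implies (c) for complex groups]
Here $\fp=i\fk$, so (b) says that $\fk$ is generically free.
Suppose that $X$ violates (c), and put $\xi=iX\in\fk$. In terms of real ranks, this means
\[
\rk(\xi|_W)\leq\rk(\ad\xi|_{\fk}).
\]
Choose $Y\in W^\xi$ such that $\fh=\fk_Y$ has the least possible dimension, and let $E$ be the real orthogonal complement of $\fk Y$.
Then $\xi\in\fh$, and $W\cong\fk/\fh\oplus E$ as $\fh$-modules. Therefore
\[
\rk(\xi|_E)=\rk(\xi|_W)-\rk(\ad\xi|_{\fk})+\rk(\ad\xi|_{\fh})\leq\rk(\ad\xi|_{\fh})<\dim\fh .
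\]
By the slice theorem for compact groups, $\fk_{Y+e}=\fh_e$ for all small $e\in E$, and $K\cdot(Y+E)$ is a neighborhood of $Y$.
If $e\in E^\xi$ is small, then $Y+e\in W^\xi$, so the choice of $Y$ forces $\fh_e=\fh$.
Thus $\fh$ annihilates $E^\xi$.

Since $\fh$ acts by skew-symmetric maps, $\fh E$ lies in the orthogonal complement of $E^\xi$ in $E$. This complement has dimension $\rk(\xi|_E)<\dim\fh$.
So $\fh_e\neq0$ for every $e\in E$.
Hence all points near $Y$ have nonzero stabilizer in $\fk$, and (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}, (a) implies (c) for split groups]
The complexification $G_\C$ is self-adjoint. Because $G$ is split, we may use the same $\fa$ for $G_\C$, and its triangular subalgebra is
\[
\fa\oplus(\fn\otimes\C)\subseteq\fs\otimes\C .
\]
If $\fs_Y=0$ for some real $Y$, then $(\fs\otimes\C)_Y=0$. So (a) holds for $G_\C$.
By the complex case, (c) holds for $G_\C$, and hence for $G$.
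\end{proof}

\section{Generic closed orbits}\label{sec:closed}
For a finite-dimensional space $E$ with an increasing filtration $(E_c)_{c\in\mathbb Z}$ from $0$ to $E$, put
\[
\deg E=\sum_c c\dim(E_c/E_{c-1})=\sum_{c\geq0}\dim(E/E_c)-\sum_{c<0}\dim E_c .
\]
The degree is additive for a subspace and its quotient, with the induced filtrations.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A closed orbit has reductive stabilizer by~\ref{F:birkes}. We prove the converse.

Let $\fl$ be the Lie algebra of $L$, and let $\lambda$ be a real one-parameter subgroup.
Write $W_c$ and $\fl_c$ for the sums of the $\lambda$-weight spaces of weight at most $c$.
Up to conjugation, only finitely many subspaces $W_0$ occur.
By Sard's theorem, almost every $Y$ is a regular value of all the corresponding maps $L\times W_0\to W$.
For such a $Y$ and every $\lambda$,
\begin{equation}\label{eq:regular}
Y\in W_0\quad\Longrightarrow\quad \fl Y+W_0=W .
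\end{equation}

Fix such a $Y$, and suppose that $L_Y$ is reductive, with Lie algebra $\fh$.
Suppose that $Y'=\lim_{t\to\infty}\lambda(t)Y$ exists. Then $Y\in W_0$ and $Y-Y'\in W_{-1}$.
By~\ref{F:birkes}, it suffices to show that $Y'\in LY$.

Filter $\fh$ by $\fh_c=\fh\cap\fl_c$, and filter $F=\fl Y$ by $F_c=\fl_cY$. Note that $F_c\subseteq W_c$.
We have $\deg W=0$ because $L\subseteq\SL(W)$, and $\deg\fl=0$ because $L$ is reductive.
The trace form is nondegenerate on $\fh$ and pairs $\fh_c$ trivially with $\fh_{-c-1}$.
So $\dim\fh_{-c-1}\leq\dim(\fh/\fh_c)$ for all $c\geq0$, which gives $\deg\fh\geq0$. Hence
\[
\deg F=\deg\fl-\deg\fh\leq0 .
\]
For $c\geq0$, the map $F/F_c\to W/W_c$ is onto by~\eqref{eq:regular}. Therefore
\[
0=\deg W\leq\deg F-\sum_{c<0}\dim(W_c/F_c).
\]
It follows that $\fl_cY=W_c$ for every $c<0$.

These equalities persist when $Y$ is replaced by a translate under the unipotent group $\exp\fl_{-1}$, which preserves both filtrations.
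If $Y-Y'\in W_c$ with $c<0$, choose $A\in\fl_c$ with $AY=Y'-Y$.
Then $e^AY-Y'\in W_{2c}$.
After finitely many such steps we reach $Y'$.
\end{proof}

\section{Reduction to simple factors}\label{sec:simple}
In this section $G$ is complex and self-adjoint, $W=\C^{n\times m}$, and dimensions are complex.

\begin{lemma}\label{lem:b}
Formula~\eqref{eq:b} holds for standard factors, and $b(H)\leq6$ for all others.
\end{lemma}
\begin{proof}
The second claim follows from Lemma~\ref{lem:table} and~\ref{F:ave}.
For a standard factor, a point of $W$ gives $mp$ vectors and $mq$ covectors in dimension $d$.
If $mp\geq d$, the generic stabilizer is trivial, so assume $mp<d$.
In $\Sp_d$ the vectors are then fixed by a one-parameter group of transvections.
In $\SO_d$ their generic stabilizer is $\SO_{d-mp}$.
For $\SL_d$, let $P$ be the span of the vectors and $Q$ the common kernel of the covectors.
The stabilizer algebra consists of the traceless maps that vanish on $P$ and have image in $Q$.
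Generically it has dimension $(d-mp)(d-mq)-1$, which is zero exactly when $mp=mq=d-1$.
\end{proof}

Next we extend~\ref{F:ave} to groups with a center, using the trace argument of~\cite{AVE}.

\begin{lemma}\label{lem:ave}
Let $L\subseteq\GL(W)$ be connected and reductive, and suppose all its simple factors have index greater than $1$ on $W$.
Then its Lie algebra $\fl$ is generically free.
\end{lemma}
\begin{proof}
By~\ref{F:ave}, a generic stabilizer meets the derived group in a finite set. So its identity component is a torus.
Suppose this torus is generically nontrivial.
Then, by Sard's theorem, there are a nonzero rational element $X$ of a Cartan subalgebra and a point $Y\in W^X$ with $\fl Y+W^X=W$.
The map $A\mapsto AY$ commutes with $X$. So each nonzero eigenvalue of $X$ occurs on $W$ at most as often as on $\fl$, and
\[
\tr_W(X^2)\leq\tr((\ad X)^2).
\]
Write $X=X_0+\sum_HX_H$, with $X_0$ central and $X_H$ in the simple factor $H$.
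These components have real eigenvalues and are orthogonal for the trace form of $W$. Hence
\[
\tr_W(X^2)=\tr_W(X_0^2)+\sum_H\iota_H(W)\tr((\ad X_H)^2)>\tr((\ad X)^2),
\]
a contradiction.
\end{proof}

Call a simple factor $H$ \emph{large} if $m\,\iota_H(\C^n)\leq1$.

\begin{proposition}\label{prop:simple}
Let $m\geq\max\{3,b(G)\}$.
Suppose that every large standard factor $\SL_d$ satisfies $d/p+p/d\leq m$, or else has $p=1$ and $d\leq m$.
Then $\fg$ is generically free on $W$.
\end{proposition}
\begin{proof}
Let $H$ be large, with Lie algebra $\fh$.
Decompose $V_H=\bigoplus_jU_j\otimes\C^{p_j}$ into isotypic components.
The algebra $\fg$ preserves $V_H$ and acts on it through
\[
\tilde\fh=\fh\oplus\bigoplus_j\mathfrak{gl}_{p_j}.
\]
We claim that $\tilde\fh$ is generically free on $V_H^m$.
Since $m\geq b(H)$, it is enough to show that an element of $\tilde\fh$ annihilating a generic point has zero components in the algebras $\mathfrak{gl}_{p_j}$.
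As $m\geq3$, we have $\iota_H(\C^n)\leq\frac13$, and Lemma~\ref{lem:table} leaves five cases.

\emph{Case (1): $V_H$ is irreducible.}
The component in $\mathfrak{gl}_1$ must annihilate the value of the homogeneous invariant given by~\ref{F:popov}. So it is zero.

\emph{Case (2): $H$ is of type $\Spin_8$, with two inequivalent summands.}
The same argument applies to the invariant quadratic form on each summand.

\emph{Case (3): $H$ is a standard $\SO_d$.}
Being large means $mp\leq d-2$, which contradicts $m\geq b(H)$. So this case does not occur.

\emph{Case (4): $H$ is a standard $\Sp_d$.}
Being large means $mp\leq d+2$, so $p\leq d$.
View the samples as $d\times p$ matrices $Y_i$, and let $J$ be the symplectic form.
Generically $Y_1$ has rank $p$, so $Y_1^TJY_2$ and $Y_1^TJY_3$ form a generic pair of $p\times p$ matrices.
The component in $\mathfrak{gl}_p$ annihilates both bilinear forms, and hence their symmetric parts.
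A generic pair of quadratic forms has finite stabilizer, as one sees from the identity matrix and a diagonal matrix with distinct entries.
So the component is zero.

\emph{Case (5): $H$ is a standard $\SL_d$.}
Being large means $m(p+q)\leq2d$, so $q\leq p<d$.
Equality in $d/p+p/d\leq m$ is impossible, because $m^2-4$ is not a square.
So~\ref{F:dmw} applies. Together with the argument of Case~(1), it shows that $\mathfrak{sl}_d\oplus\mathfrak{gl}_p$ is generically free on $(\C^d\otimes\C^p)^m$.
Hence the components in $\mathfrak{sl}_d$ and $\mathfrak{gl}_p$ vanish.
The component in $\mathfrak{gl}_q$ then annihilates a matrix of rank $q$, so it vanishes too.

This proves the claim.
For generic $Y$, the algebra $\fg_Y$ therefore lies in the ideal $\fl$ of elements that act trivially on $V_H$ for every large $H$.
This ideal is the Lie algebra of a connected reductive group with no large simple factor.
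Lemma~\ref{lem:ave} gives $\fg_Y=\fl_Y=0$.
\end{proof}

\section{Maximum likelihood estimation}\label{sec:mle}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
Suppose first that an MLE $g^Tg$ exists. Replacing $Y$ by $gY$ conjugates the stabilizer and makes the identity an MLE.
The likelihood equations then read $\mu(Y)=mI$.
By Lemma~\ref{lem:moment}, $\fg_Y$ is closed under transposition, so $G_Y$ is reductive.

For $X\in\fp$, the function
\[
t\longmapsto-l_Y(e^{2tX})=\tfrac12\lVert e^{tX}Y\rVert^2-mt\tr X
\]
has derivative zero at $t=0$ and second derivative $2\lVert Xe^{tX}Y\rVert^2$.
So $e^{2X}$ is an MLE if and only if $XY=0$.
Thus the MLE is unique if and only if $\fg_Y\subseteq\fk$.
Since $G_Y$ has finitely many components and $\fg_Y=\fk_Y\oplus\fp_Y$, this holds if and only if $G_Y$ is compact.

Compact groups are reductive, so it remains to prove that an MLE exists for almost every $Y$ with $G_Y$ reductive.
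Let $L=G\cap\SL_n(\R)$.
The group $L_Y$ is normal in $G_Y$, and hence reductive.
By Theorem~\ref{thm:closed}, we may assume that $LY$ is closed and $Y\neq0$.
The norm then attains a positive minimum on $LY$, and hence on the orbit of the finite extension $\{g\in G:\lvert\det g\rvert=1\}$.
Optimizing over the positive scalars gives an MLE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlt}]
A compact complex linear algebraic group is finite.
So, by Theorem~\ref{thm:mle}, $\mlt_u(G)$ is the least $m$ for which $\fg$ is generically free.
This gives the lower bound.
A large standard factor $\SL_d$ has $p<d$ when $m\geq3$, so the last statement is Proposition~\ref{prop:simple} with $m=b(G)$.

For the upper bound, let $m=\max\{b(G)+1,3\}$, and consider a large standard factor $\SL_d$.
If $(m-1)p\geq d$, then $d/p+p/d<m$.
Otherwise~\eqref{eq:b} forces $p=q$ and $(m-1)p=d-1$. Being large now means $mp\leq d$, so $p=1$ and $m=d$.
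In both cases Proposition~\ref{prop:simple} applies.
\end{proof}

\begin{remark}
Suppose that $b(G)\geq2$ is attained by a standard factor $H=\SL_d$ with $p>q$. Then also $\mlt_e(G)\geq b(G)$.
Indeed, take $m=b(G)-1$ in the proof of Lemma~\ref{lem:b}.
Generically $P\cap Q\neq0$. A nonzero map from $\C^d/P$ to $P\cap Q$ lies in the radical of the trace form on the Lie algebra of $H_Y$.
So $H_Y$ is not reductive, and neither is $G_Y$.

For a real self-adjoint group, Theorem~\ref{thm:mle} gives $\mlt_u(G)\leq\mlt_u(G_\C)$, so the upper bounds carry over.
\end{remark}

\section{The estimation threshold}\label{sec:est}
In this section $G$ is arbitrary.
Let $ds$ be a right Haar measure on $S$, and put
\[
\chi(s)=\frac{(\det s)^m}{\det\Ad_{\fs}(s)},\qquad\text{so that}\qquad \tilde l_Y(s)=\log\chi(s)-\tfrac12\lVert sY\rVert^2 .
\]
The measure $\chi(s)\,ds$ equals $(\det s)^m$ times a left Haar measure.
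We repeatedly use that $\dist$ is invariant under $\Psi\mapsto g^T\Psi g$.

\subsection{Existence of the penalized estimator}
The penalty is chosen so that $\exp\tilde l_Y$ is the density of the Gaussian distribution along the orbit of $Y$. This is why it is integrable.

\begin{lemma}\label{lem:proper}
If $\fs$ is generically free, then for almost every $Y$ we have $\tilde l_Y(s)\to-\infty$ as $s$ leaves the compact subsets of $S$.
\end{lemma}
\begin{proof}
We first show that
\[
\mathcal I(Y)\coloneqq\int_S\chi(s)e^{-\lVert sY\rVert^2/4}\,ds
\]
is finite almost everywhere.
Suppose $\fs_{Y_0}=0$, and let $\Sigma$ be a small open ball around $Y_0$ in the affine space $Y_0+(\fs Y_0)^\perp$.
The map
\[
\pi\colon S\times\Sigma\to W,\qquad (s,Y)\mapsto sY
\]
is a local diffeomorphism along $\{1\}\times\Sigma$, and hence everywhere by equivariance.
Equivariance also shows that it pulls Lebesgue measure back to $\chi(s)j(Y)\,ds\,dY$ for some positive function $j$.

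The map $\pi$ is semialgebraic and has discrete fibers. So the fibers have at most $C$ points, for some constant $C$~\cite{BCR}.
The change of variables formula gives
\[
\int_\Sigma j(Y)\mathcal I(Y)\,dY\leq C\int_We^{-\lVert Z\rVert^2/4}\,dZ<\infty .
\]
Since $\mathcal I(sY)=\chi(s)^{-1}\mathcal I(Y)$, the function $\mathcal I$ is finite almost everywhere on the image of $\pi$.
Countably many such images cover $\{Y:\fs_Y=0\}$.

Now let $U\subseteq S$ be a compact neighborhood of the identity on which $\lVert u\rVert_{\mathrm{op}}^2\leq2$ and $\chi(u)\geq\frac12$.
Then
\[
\tfrac12\vol(U)\,e^{\tilde l_Y(s)}\leq\int_{Us}\chi(s')e^{-\lVert s'Y\rVert^2/4}\,ds' .
\]
If $\mathcal I(Y)<\infty$, the right side tends to zero as $s$ leaves the compact subsets of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, part (1)]
By Lemma~\ref{lem:proper}, the set of maximizers is nonempty and compact for almost every $Y$.
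For $t>0$ we have $\chi(ts)=t^{mn}\chi(s)$.
So the maximizers of $\tilde l_Y$ are the maximizers of $\chi$ on $\{s:\lVert sY\rVert^2=mn\}$, and they form a semialgebraic family.
In particular, a measurable choice exists, and
\[
\Phi(Y)\coloneqq\max\{\lVert s\rVert_{\mathrm{op}}+\lVert s^{-1}\rVert_{\mathrm{op}}: s\text{ maximizes }\tilde l_Y\}
\]
is a semialgebraic function defined almost everywhere.

The graph of $\Phi$ lies in a hypersurface. So $\sum_{j=0}^Na_j(Y)\Phi(Y)^j=0$ for some polynomials $a_j$ with $a_N\neq0$ and $N\geq1$. Almost everywhere, this gives
\[
1\leq\Phi\leq1+\sum_{j<N}\lvert a_j\rvert/\lvert a_N\rvert .
\]
The logarithm of the absolute value of a nonzero polynomial has finite moments of all orders under a nondegenerate Gaussian distribution.
Hence so does $\log\Phi$.

Let the true parameter be $\Psi=g^Tg$, and write $g=ks_0$ with $k\in K$ and $s_0\in S$.
Then $Y=s_0^{-1}Z'$ with $Z'=k^{-1}Z$, and
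\[
\tilde l_Y(hs_0)=\tilde l_{Z'}(h)+\log\chi(s_0)\qquad\text{for all }h\in S.
\]
So $\hat s=hs_0$ for a maximizer $h$ of $\tilde l_{Z'}$, and
\[
\dist(\hat\Psi,\Psi)=\dist(h^Th,k^Tk)\leq2\sqrt n\log\Phi(Z')+\dist(I,k^Tk).
\]
Since $K$ is compact, the last term is bounded, and the densities of all the variables $k^{-1}Z$ are bounded by a constant multiple of a single Gaussian density.
This proves the moment bounds.

Finally, let $G$ be self-adjoint. Suppose that $\fs_Y=0$ and that the conclusion of Lemma~\ref{lem:proper} holds for~$Y$.
The differential of $\log\chi$ is $A\mapsto\tr(\nu A)$, where
\[
\nu=mI+\sum_{\alpha>0}\dim(\fg_\alpha)\,\alpha\in\fa
\]
and roots are identified with elements of $\fa$ by the trace form.
Note that $\alpha(\nu)>0$ for every positive root $\alpha$.
At a critical point $s$, the vector $Y'=sY$ satisfies
\begin{equation}\label{eq:critical}
\langle Y',AY'\rangle=\tr(\nu A)\quad\text{for all }A\in\fs,\qquad\text{that is,}\qquad\mu(Y')=\nu .
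\end{equation}
By~\eqref{eq:moment}, the second derivative of $-\tilde l_Y(e^{tA}s)$ at $t=0$ is
\[
\lVert AY'\rVert^2+\langle A^TY',AY'\rangle=\tfrac12\lVert(A+A^T)Y'\rVert^2+\tfrac12\sum_{\alpha>0}\alpha(\nu)\lVert A_\alpha\rVert^2 .
\]
This vanishes only if $A\in\fa$ and $AY'=0$, which forces $A=0$.
So every critical point is a nondegenerate local maximum.
The superlevel sets are compact, so every ascending gradient trajectory converges to one of these points.
Their basins of attraction are disjoint open sets covering the connected space $S$. Hence there is only one.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, part (2)]
By assumption, every stabilizer $S_Y$ has positive dimension. It is therefore a closed noncompact subgroup.
Suppose that some estimator is within distance $R$ of the truth with probability at least $\varepsilon>0$ for every parameter.

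For $r>0$, let $U_r=\{h\in S:\dist(h^Th,I)\leq r\}$. This is a compact neighborhood of the identity. Put $C=\vol(U_{2R+2})$.
Let $\mathcal C$ be the set of all $\psi\in L^\infty(W\times S)$ with $0\leq\psi\leq1$ and
\begin{align}
\int_S\psi(Y,s)\,ds&\leq C&&\text{for almost every }Y,\label{eq:C1}\\
\int_{U_1}\E\,\psi(s^{-1}Z,hs)\,dh&\geq\varepsilon\vol(U_1)&&\text{for every }s\in S.\label{eq:C2}
\end{align}
Condition~\eqref{eq:C1} can be tested by integrating over products of compact sets, and~\eqref{eq:C2} is a pairing with an $L^1$ function.
So $\mathcal C$ is convex and weak-$*$ compact.

The set $\mathcal C$ contains the function
\[
\psi(Y,s)=\Pr\bigl[\dist(\hat\Psi(Y),s^Ts)\leq R+1\;\big|\;Y\bigr].
\]
Indeed, the elements $s$ for which $s^Ts$ lies in a given ball of radius $R+1$ are contained in a right translate of $U_{2R+2}$, which gives~\eqref{eq:C1}.
For $h\in U_1$, the point $(hs)^T(hs)$ is within distance $1$ of $s^Ts$, which gives~\eqref{eq:C2}.

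The group $S$ acts on $\mathcal C$ by the weak-$*$ continuous affine maps
\[
(u\psi)(Y,s)=\psi(u^{-1}Y,su).
\]
Since $S$ is solvable, the Markov--Kakutani theorem, applied along the derived series, provides a fixed point $\psi\in\mathcal C$.
Put $\tilde\psi(z,s)=\psi(s^{-1}z,s)$.
For each $u\in S$ we have $\tilde\psi(z,su)=\tilde\psi(z,s)$ almost everywhere.
By Fubini's theorem, $\tilde\psi$ is almost everywhere equal to a function of $z$ alone.
That is, there is a Borel function $\phi\geq0$ on $W$ with
\[
\psi(Y,s)=\phi(sY)\qquad\text{almost everywhere}.
\]

For almost every $Y$, the function $s\mapsto\phi(sY)$ is integrable by~\eqref{eq:C1}. It is also invariant under right multiplication by $S_Y$.
Every compact subset of $S$ has infinitely many disjoint right translates under the noncompact group $S_Y$, and the function has the same integral over each of them.
So all these integrals are zero.
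Thus $\psi=0$ almost everywhere, contradicting~\eqref{eq:C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Theorem~\ref{thm:dichotomy}, $\est(G)$ is the least $m$ for which $\fs$ is generically free.
Condition~(c) of Theorem~\ref{thm:free} says that $m>\varrho(G)$. The result now follows from that theorem.
\end{proof}

\begin{example}\label{ex:symplectic}
Let $G$ be the group of real symplectic similitudes of $\R^{2\ell}$, where $\ell\geq2$.
Fewer than $2\ell$ vectors are fixed by a noncompact group of transvections, and $2\ell$ generic vectors have trivial stabilizer.
So $\mlt_u(G)=2\ell$ by Theorem~\ref{thm:mle}.

Identify $\R^{2\ell}$ with $\C^\ell$.
Then $\fp$ consists of the maps $z\mapsto cz+B\bar z$, with $c\in\R$ and $B$ complex symmetric.
For $m<\ell$, the samples are annihilated by such a map with $c=0$ and $B$ of rank one.
For $m=\ell$, the equation $cY+B\bar Y=0$ gives $B=-cY\bar Y^{-1}$. For generic $Y$ this matrix is symmetric only if $c=0$.
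So $\est(G)=\ell$.
\end{example}

\begin{remark}
The equality in Theorem~\ref{thm:formula} can fail for real groups that are not split.
For $G=\R^*\cdot\mathrm O(\ell,1)$, a boost shows that $\varrho(G)\geq(\ell-1)/2$.
However, no nonzero element of $\fp$ annihilates a timelike vector, so $\est(G)=1$.
\end{remark}

\section{Tensor normal models}\label{sec:tensor}
In this section ranks are taken over $\F$, and we put $D=d_1\cdots d_{k-1}$ and $n=Dd_k$.
An element $X\in\fp$ is a sum of self-adjoint matrices $X_i$, one acting on each tensor factor.

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
By Theorem~\ref{thm:formula}, we have to decide when
\begin{equation}\label{eq:goal}
2m\rk X>\rk(\ad X)\qquad\text{for all nonzero }X\in\fp .
\end{equation}
Take $X_k$ of rank one and the other $X_i$ zero. Then~\eqref{eq:goal} reads $mD>d_k-1$, so $mD\geq d_k$ is necessary.
If $k=2$ and $d_1=d_2=d$, take $X_2=-X_1$ with simple spectrum.
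Then $\rk X=d^2-d$ and $\rk(\ad X)=2(d^2-d)$, so $m\geq2$ is necessary.

Conversely, assume $mD\geq d_k$, and let $X\neq0$.
Let $\xi_1,\dots,\xi_k$ be independent, with $\xi_i$ a uniformly random eigenvalue of $X_i$.
Let $\pi_i$ be the probability that two independent copies of $\xi_i$ differ. Then
\[
\rk(\ad X)=\sum_id_i^2\pi_i .
\]
Let $\beta$ and $\gamma$ be the probability mass functions of $\xi_1+\dots+\xi_{k-1}$ and $-\xi_k$, and put $\pi=1-\lVert\beta\rVert_2^2$.
Convolution with a probability distribution does not increase the $\ell^2$-norm, so $\pi\geq\pi_i$ for all $i<k$.
Since $\rk X=n(1-\langle\beta,\gamma\rangle)$, we obtain
\[
2m\rk X=mn\bigl(\pi+\pi_k+\lVert\beta-\gamma\rVert_2^2\bigr).
\]
By assumption $mn\geq d_k^2$. Because all $d_i\geq2$, we also have
\begin{equation}\label{eq:chain}
mn\geq Dd_k\geq d_k\sum_{i<k}d_i\geq\sum_{i<k}d_i^2 .
\end{equation}
Hence $2m\rk X\geq\rk(\ad X)$.

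Suppose that equality holds.
Then $\beta=\gamma$, so $\pi=\pi_k$. This common value is positive, since otherwise $X=0$.
It follows that $k\geq2$, that $mn=d_k^2$, and that equality holds throughout~\eqref{eq:chain}.
So $m=1$, $D=d_k$, and $d_i=d_k$ for all $i$.
This forces $k=2$, which is the excluded case.
\end{proof}

\begin{remark}
For a real tensor normal model, equation~\eqref{eq:critical} has a concrete form.
The estimator is $\hat\Psi=\bigotimes_is_i^Ts_i$, where the lower triangular matrices $s_i$ are chosen so that, for each $i$, the $i$th flattening of $(s_1\otimes\dots\otimes s_k)Y$ has Gram matrix
\[
\diag\Bigl(\frac{mn}{d_i}+d_i+1-2j\Bigr)_{j=1,\dots,d_i}.
\]
The likelihood equations ask for the scalar matrix $\frac{mn}{d_i}I$ instead.
So the estimator that reaches the threshold solves a tensor scaling problem with prescribed non-uniform marginals, of the kind studied in~\cite{BFGOWW}.
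\end{remark}

\end{document}
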